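\documentclass[preprint,prb,aps,showpacs]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Specific heat of the half-filled Landau level\\
beyond the random phase approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The singular specific heat of composite fermions is usually identified
with that of the gauge field in the random phase approximation (RPA).
We obtain the leading corrections to this result for interactions
$V(q)\propto q^{\eta-2}$ with $\eta$ equal or close to $1$.
One is the three-loop term of the free energy. The other is due to the
orbital paramagnetism of virtual Cooper pairs, which we sum to leading
logarithmic accuracy. For the Coulomb interaction the weak-coupling
renormalization group then gives
$C=AT\,[L+\pi^2/L-b/L^{3/2}+\cdots]$, where $L=\ln(T_0/T)$ and
$b=128\pi^2(4\sqrt2-1)/675$. For $\eta=1+\epsilon$ the three-loop term
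lowers the RPA amplitude by the fraction $\pi^2\epsilon^2/4$, while the
relative size of the orbital term grows as a power of $1/T$.
For small $\epsilon>0$ the RPA law $C\propto T^{2/(1+\eta)}$ therefore
holds only in a finite range of temperature.
\end{abstract}
\pacs{73.43.Cd, 71.10.Hf, 71.10.Pm}
\maketitle

A two-dimensional electron gas at filling fraction $\nu=1/2$ behaves as
a metal. Its carriers are composite fermions, electrons bound to two
flux quanta\cite{Jain,HLR}. The bound flux offsets the applied field on
average, and geometric resonance experiments detect the resulting Fermi
surface\cite{Willett,Kang}. Any change of the density is also a change
of the flux, so the fermions move in a fluctuating gauge field whose
stiffness is set by the two-body interaction.

For $V(q)=V_0/q^{2-\eta}$, Halperin, Lee, and Read (HLR)\cite{HLR} found
the RPA propagator of the transverse gauge field. At imaginary frequency
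it is
\begin{equation}
D(q,\omega)=\frac{1}{\gamma|\omega|/q+K(q)}\ ,\qquad
K(q)=\chi q^{\eta}\ ,\qquad \gamma=\frac{Nk_F}{2\pi}\ .
\end{equation}
We allow for $N$ species of fermions with mass $m$ and velocity
$v=k_F/m$. The half-filled Landau level has $N=1$ and, for $\eta<2$,
$\chi=V_0/(4\pi)^2$. We write $\eta=1+\epsilon$ and
$\sigma=2/(1+\eta)$, and introduce the thermal wave vector and the
dimensionless coupling
\begin{equation}
q_T=(\gamma T/\chi)^{\sigma/2}\ ,\qquad
\alpha(p)=\frac{v}{4\pi^2\chi p^{\epsilon}}\ .
\end{equation}

Kim and Lee\cite{KL} computed the specific heat of these gauge modes,
\begin{equation}
C_{\rm g}=\frac{\sigma\,\Gamma(2+\sigma)\zeta(1+\sigma)}
{8\pi\cos(\pi\sigma/2)}\,q_T^2\quad(\eta>1)\ ,\qquad
C_{\rm g}=AT\ln\frac{\Lambda}{T}\quad(\eta=1)\ ,
\label{Cg}
\end{equation}
where $A=\gamma/12\chi$ and $\Lambda$ is a cutoff. They compared it with
the specific heat $C_{\rm qp}$ of the HLR quasiparticles and found
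$C_{\rm qp}/C_{\rm g}=2-2^{1-\sigma}$. Taking the gauge-invariant
$C_{\rm g}$ to be the true answer, they concluded that quasiparticles
are adequate for the Coulomb interaction alone.

The RPA specific heat has since been recovered from
bosonization\cite{DDMS} and from the Luttinger--Ward--Eliashberg
functional\cite{ZBC}. In the latter work the effect of vertex
corrections on the amplitude was estimated but not calculated. A
systematic calculation is possible for small $\epsilon$, because the
growth of the mass drives $\alpha$ to $\epsilon/2$\cite{NW,Mross}.
Three-loop corrections to the zero-temperature propagators are
known\cite{MS,Mross}. At four loops the gauge-field self-energy
diverges\cite{HM,YLZ}. For $\eta=1$, Ye, Lee, and Zou\cite{YLZ} found a
double logarithm, traced it to virtual Cooper pairs, and suggested that
it may invalidate the expansion. To our knowledge this double logarithm
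has not been resummed, and no correction to Eq.~(\ref{Cg}) has been
obtained in the expansion.

In this paper we do both. For the Coulomb interaction we find
\begin{equation}
C=AT\left[L+\frac{\pi^2N}{L}
-\frac{128\pi^2(4\sqrt2-1)}{675}\,\frac{N^2}{L^{3/2}}+\cdots\right],
\qquad L=\ln\frac{T_0}{T}\ .
\label{coulomb}
\end{equation}
All microscopic details are contained in $T_0$, and the omitted terms
are of order $L^{-2}$ up to powers of $\ln L$. For $0<\epsilon\ll1$ we
find
\begin{equation}
C=c_0T+C_{\rm g}\left[1-\frac{\pi^2}{4}N\epsilon^2
+\frac{8\sqrt2\,\pi^2}{135}N^2\epsilon^{5/2}\rho+\cdots\right],
\qquad \rho=\left(\frac{k_F}{q_T}\right)^{\epsilon/2},
\label{short}
\end{equation}
with a nonuniversal constant $c_0$. This holds for
$1\ll\rho\ll N^{-2}\epsilon^{-5/2}$ when the bare coupling is not small
compared with $\epsilon$. Each correction is given to leading order in
$\epsilon$ and $1/\rho$.

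These are results of the perturbative renormalization group at fixed
$N$. As usual we take the state to be unpaired, and we drop the screened
scalar potential and the Chern--Simons term, which are
irrelevant\cite{MMSS}. We also assume that each further gauge line costs
a factor $\alpha$, up to powers of $\ln\alpha$, once the flows of the
mass, the Cooper amplitude, and $K(q)$ have been included. We do not
prove this power counting to all orders. The fixed-order results,
Eqs.~(\ref{identity}), (\ref{F3}), (\ref{C3}), and (\ref{double}) below,
do not depend on it.

We begin with the RPA, where the comparison made in Ref.~\cite{KL} can be
carried out for an arbitrary kernel $K(q)>0$. The thermal free energy of
the gauge modes is
\begin{equation}
F_{\rm g}=T\int_0^\infty d{\cal N}(E)\,\ln(1-e^{-E/T})\ ,\qquad
{\cal N}(E)=\int\frac{q\,dq}{2\pi^2}\arctan\frac{\gamma E}{qK(q)}\ .
\label{N}
\end{equation}
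The one-loop self-energy at $T=0$ and $\omega>0$ is
\begin{equation}
\Sigma(i\omega)=-\frac{iv}{2\pi^2}\int_0^\omega d\Omega\int dq\,
D(q,\Omega)=-\frac{iv}{2\pi^2\gamma}\int q\,dq\,
\ln\left[1+\frac{\gamma\omega}{qK(q)}\right].
\end{equation}
Continuing to real frequency gives
$-(Nm/2\pi)\,{\rm Re}\,\Sigma^R(E)={\cal N}(E)$. The HLR spectrum
$\xi=E-{\rm Re}\,\Sigma^R(E)$ thus adds ${\cal N}(E)$ particle states and
as many hole states below $E$, so that
$F_{\rm qp}=-2T\int d{\cal N}\ln(1+e^{-E/T})$. Since
$1+z=(1-z^2)/(1-z)$, we have
$F_{\rm qp}(T)=2F_{\rm g}(T)-4F_{\rm g}(T/2)$, or
\begin{equation}
C_{\rm qp}(T)=2\,[\,C_{\rm g}(T)-C_{\rm g}(T/2)\,]\ .
\label{identity}
\end{equation}
For a power law this is the ratio of Kim and Lee, and for $\eta=1$ it
gives $C_{\rm qp}=C_{\rm g}-AT\ln2$. The two approximations fill one
density of states with different statistics. Their agreement at $\eta=1$
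therefore does not test what the RPA leaves out.

We now go beyond the RPA. Gauge modes with momenta nearly along $\hat y$
couple to the two patches $s=\pm$ at $\pm k_F\hat x$\cite{Lee,MS}. The
vertex is $-sv$, the fermion propagator is
$G_s^{-1}(k)=ik_0-svk_x-k_y^2/2m$, and $D$ depends only on $\omega$ and
$p\equiv q_y$. The corrections to $F_{\rm g}$ are the connected vacuum
diagrams with $n\ge2$ lines $D$ in which every fermion loop has at least
three vertices. Tadpoles vanish because there is no mean current. For
$n\le3$ we are left with diagrams containing a single loop, and with two
triangles joined by three lines.

The single-loop diagrams vanish because each patch is
chiral\cite{Lee,SL}. To see this, Fourier transform in $k_x$ at fixed
frequencies and $y$ momenta. Then $D\propto\delta(x)$, while $G_s(x)$ is
bounded and vanishes for $sk_0x<0$. Suppose that a line of constant $x$
has vertices on both sides. No gauge line crosses it, and every fermion
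line that does so carries frequency in the same direction. This violates
frequency conservation. The integrand is thus supported at the origin of
the $n-1$ relative coordinates, and its integral is zero at any
temperature.

The triangle can be reduced to bubbles by partial
fractions\cite{NM,MS,TM}. For incoming momenta with $q_1+q_2+q_3=0$,
define
\begin{equation}
\begin{split}
W&=p_1\omega_2-p_2\omega_1\ ,\qquad X=v(p_1q_{2x}-p_2q_{1x})\ ,\\
Y&=p_1p_2p_3/2m\ ,\qquad
M={\textstyle\sum_j}\,{\rm sgn}(p_j)\,|\omega_j|\ .
\end{split}
\end{equation}
Direct substitution shows that
\begin{equation}
p_2G_s^{-1}(k)+p_3G_s^{-1}(k+q_1)+p_1G_s^{-1}(k+q_1+q_2)=Y+iW-sX\ .
\end{equation}
We multiply this by the three propagators and integrate over $k$, using
$\int_kG_s(k)G_s(k+q)=m|\omega|/4\pi v|p|$. A constant added to the
bubble would drop out, since $\sum_jp_j=0$. The triangle is therefore
$(m/4\pi v)M/(Y+iW-sX)$. Reversing its orientation changes the signs of
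$W$ and $X$. The sum over orientations, patches, and species gives the
cubic vertex of the gauge field,
\begin{equation}
\Gamma_3=-\frac{\gamma v}{2}\,M\,(f_+-f_-)\ ,\qquad
f_s=\frac{2Y}{Y^2-(iW-sX)^2}\ .
\end{equation}
It is even under $q_j\to-q_j$, so the three-loop free energy is
$F_3=-\frac1{12}\int_{q_1,q_2}\Gamma_3^2D_1D_2D_3$. For nearly collinear
momenta $d^2q_1d^2q_2=d\theta\,dp_1dp_2\,dX/v$, where $\theta\in[0,\pi)$
is the direction of their common axis. By residues,
\begin{equation}
\int dX f_\pm^2=0\ ,\qquad
\int dX f_+f_-=\frac{2\pi}{|W|}-\frac{2\pi|W|}{W^2+Y^2}\ .
\end{equation}
The two terms belong to the Cooper and particle-hole channels. We
obtain, for any $\eta$,
\begin{equation}
F_3=\frac{\gamma^2v}{192\pi^2}\,T^2\sum_{\omega_1,\omega_2}h\ ,\qquad
h=\int dp_1dp_2\,D_1D_2D_3\,\frac{M^2Y^2}{|W|(W^2+Y^2)}\ .
\label{F3}
\end{equation}

Let us extract the singular temperature dependence at $\eta=1$. The
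function $h$ is then homogeneous of degree zero, and it is symmetric in
the three frequencies. It is enough to consider $\omega_1,\omega_2>0$.
One has $|M|=2\omega_2$, $2\omega_1$, or $0$ according as $|p_1|$,
$|p_2|$, or $|p_3|$ is largest. Hence
$h=H(\omega_1,\omega_2)+H(\omega_2,\omega_1)$, where
\begin{equation}
H(\omega_1,\omega_2)=8\omega_2^2\int_0^\infty\! dp\,dp'\,
D(p+p',\omega_1)D(p,\omega_2)D(p',\omega_1+\omega_2)
\frac{Y^2}{W(W^2+Y^2)}
\end{equation}
with $W=p(\omega_1+\omega_2)+p'\omega_2$ and $Y=pp'(p+p')/2m$. This is
finite, also at zero Matsubara frequency, and it is smooth unless one of
the frequencies vanishes.

To expand at small $\omega_1$, set $\omega_2=\omega-\omega_1/2$. In
$H(\omega_1,\omega_2)$ the linear terms from $W$ and from the last two
propagators are odd under $p\leftrightarrow p'$ and cancel. Those from
$\omega_2^2$ and from the first propagator multiply the integrand by
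$1-\omega_1/\omega-\gamma\omega_1/[\chi(p+p')^2]$, and the remainder is
$O(\omega_1^2)$. In $H(\omega_2,\omega_1)$ we use $W\ge p\,\omega_2$ and
bound the $p'$ integral by the Schwarz inequality. This leaves
$\omega_1^2\int dp/(\chi p^2+\gamma\omega_1)\propto\omega_1^{3/2}$.
Measuring momenta in units of $(\gamma\omega/\chi)^{1/2}$, we find
\begin{equation}
h={\rm const}-\frac{8J(u)}{\gamma\chi^2}
\left|\frac{\omega_1}{\omega}\right|
+O\left(\left|\frac{\omega_1}{\omega}\right|^{3/2}\right),\qquad
u=\frac{\gamma}{2m\chi}=\pi N\alpha\ ,
\label{cusp}
\end{equation}
where
\begin{equation}
J(u)=\int_0^\infty\frac{xy\,dx\,dy}{(1+x^2)(1+y^2)}\,
\frac{1+(x+y)^2}{(x+y)^4}\,\frac{u^2x^2y^2}{1+u^2x^2y^2}>0\ .
\end{equation}
At fixed $P=xy$ the integral over $(x-y)/(x+y)$ is elementary, and
\begin{equation}
J(u)=\int_0^\infty\frac{u^2P^2\,dP}{1+u^2P^2}
\left\{\frac{1}{12P(1-P)^2}
+\frac{P(P-2)}{2(1-P)^4}\left[1+\frac{2P\ln P}{1-P^2}\right]\right\}.
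\end{equation}
The expression in braces is regular at $P=1$ and equals
$1/(2P^2)+O(P^{-3}\ln P)$ at large $P$. Thus $J=\pi u/4+O(u^2\ln^2u)$
for small $u$.

By the Euler--Maclaurin formula, a Matsubara sum across a cusp
$\kappa|\omega_1|$ differs from the integral by $-\pi\kappa T^2/3$. Here
$\kappa\propto1/|\omega|$, so the integral $\int d\omega/2\pi$ along the
cusp is logarithmic. The last term of Eq.~(\ref{cusp}) gives
$T^{5/2}\int_Td\omega\,\omega^{-3/2}=O(T^2)$, and the smooth regions
also give $O(T^2)$. Adding the six half-lines $\omega_j=0$, we have
$F_3(T)-F_3(0)=2A\alpha J\,T^2\ln(\Lambda/T)+O(T^2)$. Through three
gauge lines the specific heat is therefore
\begin{equation}
C=A\,[\,1-4\alpha J(\pi N\alpha)\,]\,T\ln\frac{\Lambda}{T}+O(T)\ ,
\qquad 4\alpha J\simeq\pi^2N\alpha^2\ .
\label{C3}
\end{equation}
There is no relative correction of order $\alpha$.

Next we turn to the double logarithm of Ref.~\cite{YLZ}, which enters
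the free energy with four gauge lines. We shall obtain it from the
response of the Cooper-channel part of $F_3$ to a slowly varying
magnetic field. In an ordinary metal this response is the paramagnetism
of Aslamazov and Larkin\cite{AL}. Von Oppen, Ullmo, and
Baranger\cite{OUB} showed that in a clean two-dimensional system it
comes from triangular paths of a pair, with the renormalized Cooper
amplitude at each corner. We apply their method to the singular
interaction at hand.

Consider a pair at the Fermi points $\pm k_F\hat n$ with total momentum
${\bf Q}$ and frequency $\Omega$. Integrated over its relative frequency
and radial momentum, its propagator per unit angle is $m/4\pi^2$ times
\begin{equation}
\frac12\sum_\pm\ln\frac{\Lambda}{|\Omega|\pm iv\,\hat n\cdot{\bf Q}}
=\int\frac{dr}{2|r|}\,e^{-|\Omega r|/v-ir\,\hat n\cdot{\bf Q}}\ ,
\end{equation}
with $|r|$ cut off at $v/\Lambda$. The pair thus moves along straight
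segments $r\hat n$. It is scattered through a small angle $\theta$ with
the repulsive amplitude
$U(\theta)=(m/4\pi^2)v^2D(k_F|\theta|,0)=\alpha/|\theta|$. The closed
ladder diagrams are sums over polygons, and a polygon enclosing a flux
$\Phi$ acquires the phase $e^{2i\Phi}$. The first term that depends on
the field is
\begin{equation}
F_\triangle=\frac{N^2}{3}\int\prod_{j=1}^3
\left[\frac{d\theta_j\,dr_j}{2|r_j|}\,U(\theta_j-\theta_{j+1})\right]
\frac{v\,\langle e^{2i\Phi}\rangle}{\pi\sum_j|r_j|}\,
\delta^2\Big(\sum_jr_j\hat n_j\Big)\ .
\end{equation}
Here $\Omega$ has been integrated out, the angles run over half of the
Fermi circle, and the brackets denote an average over position.

For small angles the delta function sets
$r_1=\lambda(\theta_2-\theta_3)$ and cyclically, leaving the measure
$d\lambda$. Let the three angle differences be $\theta$, $t\theta$, and
$(1-t)\theta$. Let the longest side have length $\ell=|\lambda|\theta$
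and direction $\theta_0$. The perimeter is then $2\ell$ and the height
is $d=t(1-t)\theta\ell$. Counting six orderings of the angles and two
signs of $\lambda$, we get
\begin{equation}
F_\triangle=\frac{N^2v}{4\pi}\int d\theta_0\,d\theta\,dt\,d\ell\,
\frac{U(\theta)\,U(t\theta)\,U((1-t)\theta)}{t(1-t)\,\ell^4}\,
\langle\cos2\Phi\rangle\ .
\end{equation}

Now apply a static field $B\cos({\bf k}\cdot{\bf r})$. For $kd\ll1$ we
have $\langle\cos2\Phi\rangle\simeq1-B^2|\tilde w(k\cos\theta_0)|^2$,
where $\tilde w$ is the Fourier transform of the width of the triangle
along its base. For $k\ell\gg1$, Parseval's theorem gives
$\int d\theta_0|\tilde w|^2=2\pi d^2\ell/3k$. Equating the change of
$F_\triangle$ to $B^2\delta K(k)/4k^2$, and using the fact that
$\theta U(\theta)$ varies slowly, we find
\begin{equation}
\delta K(k)=-\frac23N^2k\int\frac{d\ell}{\ell}\,v
\int\frac{d\theta}{\theta}\,[\theta U(\theta)]^3\ .
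\label{dK}
\end{equation}
Besides the two conditions already used, we need
$k_F\ell\theta^2\gg1$. This ensures that the pair momentum $1/d$ is small
compared with the momentum transfer $k_F\theta$, and that retardation of
$U$ is negligible.

To compare with Ref.~\cite{YLZ}, take $\eta=1$, $\theta U=\alpha$, and
$k_F\theta<\Lambda_y$. On the infinite parabolic patch used there the
condition $k\ell\gg1$ is absent. The range
$1/(k_F\theta^2)<\ell<1/(k\theta)$ then gives
\begin{equation}
\frac{\delta K}{K}=-\frac{4\pi^2}{3}N^2\alpha^4
\ln^2\frac{\Lambda_y}{k}\ .
\label{double}
\end{equation}
The coupling called $\alpha$ in Ref.~\cite{YLZ} is our $\pi N\alpha$, so
Eq.~(\ref{double}) reproduces the coefficient in their Eq.~(3). They
computed half of it from four-loop diagrams and obtained the other half
under further assumptions.

In the form (\ref{dK}) the higher double logarithms are easily summed.
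Segments much shorter than $\ell$ do not change the enclosed flux, and
only renormalize $U$. The angular harmonics of $U$ obey the known flow
equation\cite{Son,MMSS}
\begin{equation}
\frac{dU_j}{d\ln\ell}=\alpha-U_j^2\ .
\end{equation}
The source term acts once the smallest allowed angle
$(k_F\ell)^{-1/2}$ falls below $1/j$, so
$U_j=\sqrt\alpha\tanh[\sqrt\alpha\ln(k_F\ell/j^2)]$. To logarithmic
accuracy $U_j=2\int_0^{1/j}U(\theta)\,d\theta$, and differentiation
gives
\begin{equation}
\theta U(\theta)=
\frac{\alpha}{\cosh^2[\sqrt\alpha\,\ln(k_F\ell\theta^2)]}\ ,\qquad
\int\frac{d\theta}{\theta}\,[\theta U(\theta)]^3
=\frac{4}{15}\,\alpha^{5/2}\ .
\end{equation}
The angular logarithm is thus cut off at a value of order
$\alpha^{-1/2}$, whatever the size of the Fermi surface. Over this range
single logarithms, including the running of $\alpha$, are corrections of
relative order $\sqrt\alpha$. Polygons with more long sides are smaller
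by $U_j\le\sqrt\alpha$. We may therefore evaluate $v$ and $\alpha$ at
the momentum $p=(k_F/\ell)^{1/2}$. The remaining conditions
$1/k<\ell<k_F/k^2$ give
\begin{equation}
\Delta(k)\equiv-\frac{\delta K(k)}{K(k)}
=\frac{64\pi^2}{45}N^2\int_k^{\sqrt{kk_F}}\frac{dp}{p}
\left(\frac pk\right)^{\epsilon}\alpha(p)^{7/2}\ .
\label{Delta}
\end{equation}

Finally we combine the two corrections. The charge and $k_F$ are not
renormalized\cite{MS,Mross}. The leading self-energy logarithms multiply
the frequency in $G_s$, and hence $W$, by a slowly varying factor $Z$.
In Eq.~(\ref{F3}) this is the same as $m\to Zm$. To the order needed we
may use the thermodynamic mass $6C/\pi NT$, so that
$\alpha(q_T)=q_T^2/12C$. By Eq.~(\ref{N}), each shell of momenta
$q>q_T$ adds to $C/T$ in proportion to $1/K(q)$. These modes have
frequencies of order $T\ll v/\ell$, so the static $\delta K$ applies to
them. As the temperature is lowered, then,
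\begin{equation}
d(C/T)=\left[1-\pi^2N\alpha^2+\Delta(q_T)+\cdots\right]d(C_{\rm g}/T)\ ,
\qquad \alpha=\frac{q_T^2}{12C}\ .
\label{flow}
\end{equation}
The omitted terms are of order $\alpha^3$, $\epsilon\alpha^2$,
$\sqrt\alpha\,\Delta$, and $\Delta^2$, up to powers of $\ln\alpha$.

For $\eta=1$ let $y=C/AT=1/\alpha$. At leading order $y=L$, that is,
$1/\alpha(p)=2\ln(k_F/p)$. In Eq.~(\ref{Delta}) this runs from $L/2$ to
$L$, and Eq.~(\ref{flow}) becomes
\begin{equation}
\frac{dy}{dL}=1-\frac{\pi^2N}{y^2}
+\frac{64\pi^2(4\sqrt2-1)}{225}\,\frac{N^2}{L^{5/2}}+\cdots\ .
\end{equation}
Integrating, and absorbing the constant into $T_0$, we arrive at
Eq.~(\ref{coulomb}). For $\epsilon>0$, Eq.~(\ref{Cg}) gives
$C_{\rm g}\simeq q_T^2/6\epsilon$, so $\alpha\to\epsilon/2$ when
$\rho\gg1$. Equation~(\ref{Delta}) then yields
\begin{equation}
\Delta(q_T)=\frac{4\sqrt2\,\pi^2}{45}N^2\epsilon^{5/2}\rho\ .
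\end{equation}
Since $C_{\rm g}/T\propto\rho^2$, integrating Eq.~(\ref{flow})
multiplies this term by $2/3$, which gives Eq.~(\ref{short}).

Note that in the Coulomb case both corrections to $C/T$ vanish as
$T\to0$. The coefficient of $T\ln T$ is thus unchanged by the double
logarithm. There is also no term $T\ln L$, which a marginal coupling
would normally produce, because the diagrams with two gauge lines
vanish. By Eq.~(\ref{identity}) the quasiparticle approximation differs
from the RPA only in the value of $T_0$, so the first universal term
that either one misses is $\pi^2NAT/L$. The series requires
$L\gg\pi N$, and it should not be used to fit data at moderate $L$.

For $\epsilon>0$ the discrepancy found by Kim and Lee is of first order
in $\epsilon$, and it survives as long as $\Delta\ll\epsilon$. At lower
temperatures $C_{\rm g}$ itself fails. The reason is that a gauge mode
of wave vector $k$ polarizes pairs on all parts of the Fermi surface, at
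energies up to $vk$, where the fermions are still comparatively light.
The result is a negative term $\delta K\propto-k^{1+\epsilon/2}$, more
singular than $\chi k^{1+\epsilon}$. It resembles the negative
nonanalytic term in the inverse spin susceptibility at a ferromagnetic
critical point\cite{CPR}. It becomes comparable to the bare stiffness at
$k\sim k_F(N^2\epsilon^{5/2})^{2/\epsilon}$. This suggests an
instability toward a modulated density, but our expansion ends there and
does not determine the resulting state.

We have no controlled result at $\eta=2$. There Holder and
Metzner\cite{HM} found numerically that the same class of four-loop
diagrams has a negative divergence stronger than a single logarithm. They
described it by a fifth power of the logarithm, whereas extrapolation of
Eq.~(\ref{Delta}) would give a power law. We have not resolved this
difference. In the range of $\eta$ where the calculation applies, the
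free energy of the RPA gauge field gives the limiting specific heat only
for the Coulomb interaction.

\begin{thebibliography}{99}
\bibitem{Jain} J. K. Jain, Phys. Rev. Lett. {\bf 63}, 199 (1989).
\bibitem{HLR} B. I. Halperin, P. A. Lee, and N. Read,
Phys. Rev. B {\bf 47}, 7312 (1993).
\bibitem{Willett} R. L. Willett, R. R. Ruel, K. W. West, and
L. N. Pfeiffer, Phys. Rev. Lett. {\bf 71}, 3846 (1993).
\bibitem{Kang} W. Kang, H. L. Stormer, L. N. Pfeiffer, K. W. Baldwin,
and K. W. West, Phys. Rev. Lett. {\bf 71}, 3850 (1993).
\bibitem{KL} Y. B. Kim and P. A. Lee, Phys. Rev. B {\bf 54}, 2715 (1996).
\bibitem{DDMS} L. V. Delacr\'etaz, Y.-H. Du, U. Mehta, and D. T. Son,
Phys. Rev. Research {\bf 4}, 033131 (2022); arXiv:2203.05004.
\bibitem{ZBC} S.-S. Zhang, E. Berg, and A. V. Chubukov,
Phys. Rev. B {\bf 107}, 144507 (2023); arXiv:2301.01873.
\bibitem{NW} C. Nayak and F. Wilczek, Nucl. Phys. B {\bf 417}, 359 (1994).
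\bibitem{Mross} D. F. Mross, J. McGreevy, H. Liu, and T. Senthil,
Phys. Rev. B {\bf 82}, 045121 (2010).
\bibitem{MS} M. A. Metlitski and S. Sachdev,
Phys. Rev. B {\bf 82}, 075127 (2010).
\bibitem{HM} T. Holder and W. Metzner,
Phys. Rev. B {\bf 92}, 041112 (2015).
\bibitem{YLZ} W. Ye, S.-S. Lee, and L. Zou,
Phys. Rev. Lett. {\bf 128}, 106402 (2022); arXiv:2109.00004.
\bibitem{MMSS} M. A. Metlitski, D. F. Mross, S. Sachdev, and T. Senthil,
Phys. Rev. B {\bf 91}, 115111 (2015).
\bibitem{Lee} S.-S. Lee, Phys. Rev. B {\bf 80}, 165102 (2009).
\bibitem{SL} S. Sur and S.-S. Lee, Phys. Rev. B {\bf 90}, 045121 (2014).
\bibitem{NM} A. Neumayr and W. Metzner,
Phys. Rev. B {\bf 58}, 15449 (1998).
\bibitem{TM} S. C. Thier and W. Metzner,
Phys. Rev. B {\bf 84}, 155133 (2011).
\bibitem{AL} L. G. Aslamazov and A. I. Larkin,
Sov. Phys. JETP {\bf 40}, 321 (1975).
\bibitem{OUB} F. von Oppen, D. Ullmo, and H. U. Baranger,
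Phys. Rev. B {\bf 62}, 1935 (2000).
\bibitem{Son} D. T. Son, Phys. Rev. D {\bf 59}, 094019 (1999).
\bibitem{CPR} A. V. Chubukov, C. P\'epin, and J. Rech,
Phys. Rev. Lett. {\bf 92}, 147003 (2004).
\end{thebibliography}

\end{document}
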